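\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,bottom=3.5cm]{geometry}
\usepackage{mathtools,amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\A}{{\rm A}}
\newcommand{\B}{{\rm B}}
\newcommand{\C}{{\rm C}}
\newcommand{\D}{{\rm D}}
\newcommand{\oa}{\mathbf{a}}
\newcommand{\oad}{\bar{\mathbf{a}}}
\newcommand{\ro}{\mathcal{R}}
\newcommand{\lax}{\mathcal{L}}
\newcommand{\mon}{\mathcal{M}}
\newcommand{\qop}{\mathbf{Q}}
\newcommand{\mq}{\mathbf{M}}
\newcommand{\Stot}{S_3^{\text{tot}}}
\newcommand{\ket}[1]{\vert #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Q-operators on Bethe vectors:\\[2mm]
A short proof for the Heisenberg spin chain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
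\noindent
We give a short proof of Frassek's theorem that the Q-operators of the twisted
$\text{XXX}_s$ spin chain act on Bethe vectors by multiplication with Baxter's
Q-functions. Under the oscillator trace, the monodromy of the Q-operator
exchanges a deformed B-operator for the ordinary one without any remainder. The
deformation is a similarity transformation in the auxiliary space, and counting
magnons shows that it leaves the on-shell Bethe vectors unchanged. No unwanted
term of the Q-operator has to be evaluated.
\end{abstract}

\section{Introduction}
The algebraic Bethe ansatz produces eigenvectors of the Heisenberg spin chain by
applying creation operators to a reference state, see~\cite{Faddeev}. The
arguments of these operators are the Bethe roots. In Baxter's
approach~\cite{Baxter} the same numbers appear as the zeros of the eigenvalues of
a Q-operator. For the $\text{XXX}_s$ chain with twist angle $\phi$, two
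Q-operators $\qop_\pm$ were obtained in~\cite{BLMS,FLMS} as traces over an
oscillator space, along the lines of~\cite{BLZ}.

There are two established ways to connect these descriptions. The first is to
derive functional relations among the operators and to read off the form of the
eigenvalues~\cite{BLMS}. Attaching an eigenvalue to a given Bethe vector then
takes a further uniqueness or non-degeneracy argument. The second is to commute
the Q-operator through the creation operators. Korff pursued this for related
operators and checked that the unwanted terms cancel for up to three
magnons~\cite{Korff04,Korff06}. For $\qop_\pm$ the cancellation was proved for
any number of magnons by Frassek~\cite{Frassek}, who derived and solved a
recursion for the unwanted terms. His method was later extended to open
chains~\cite{FS}. A geometric approach to the trigonometric chain can be found
in~\cite{PSZ}.

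Here we give a new proof of the main result of~\cite{Frassek}, which reads as
follows. Consider a chain of length $N$ with $e^{2i\phi}\neq1$, and let
$z_1^\pm,\ldots,z_m^\pm$ be pairwise distinct solutions of the Bethe equations
\begin{equation}\label{bae}
 (z_k^\pm+s)^N\prod_{j\neq k}(z_k^\pm-z_j^\pm-1)
 =e^{\pm2i\phi}\,(z_k^\pm-s)^N\prod_{j\neq k}(z_k^\pm-z_j^\pm+1)\,,
 \qquad k=1,\ldots,m\,.
\end{equation}
Then the Bethe vectors
\begin{equation}\label{vectors}
 \ket{\psi_m^+}=\B(z_1^+)\cdots\B(z_m^+)\ket{\Omega^+}\,,\qquad
 \ket{\psi_m^-}=\C(z_1^-)\cdots\C(z_m^-)\ket{\Omega^-}
\end{equation}
satisfy, for all values of the spectral parameter $y$,
\begin{equation}\label{main}
 \qop_\pm(y)\ket{\psi_m^\pm}
 =e^{\pm iy\phi}\prod_{j=1}^m(y-z_j^\pm)\,\ket{\psi_m^\pm}\,.
\end{equation}
The notation is explained below. The condition $z_j^\pm-z_k^\pm\neq\pm1$ imposed
in~\cite{Frassek} will not be needed.

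Our observation is that, under the trace, the terms which~\cite{Frassek} treats as
unwanted combine with $\B$ into the creation operator of a conjugated monodromy.
This is the operator $B^{\rm good}$ of Gromov, Levkovich-Maslyuk and
Sizov~\cite{GLS}, with an oscillator in the place of its free parameter. They
found by separation of variables that $B^{\rm good}$ creates the same eigenstates
as $\B$, and Belliard and Slavnov gave two algebraic proofs of this
fact~\cite{BS}. We rederive it in a few lines. To our knowledge, its connection
with the oscillator trace has not been noticed before.

The plan is the following. Sections~\ref{sec:q} and~\ref{sec:ybe} contain
definitions and standard facts. The proof for $\qop_+$ occupies
Sections~\ref{sec:fcr} and~\ref{sec:proof}, and Section~\ref{sec:other} transfers
it to $\qop_-$. For completeness, the two appendices verify the Yang-Baxter
relation for the oscillator Lax operator and the textbook Bethe ansatz for the
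transfer matrix.

\section{Oscillator construction of the Q-operators}\label{sec:q}
We use the conventions of~\cite{Frassek}. The oscillators and the
$\mathfrak{sl}(2)$ generators commute with each other and obey
\begin{equation}
 [\oa,\oad]=1\,,\qquad [S_3,S_\pm]=\pm S_\pm\,,\qquad [S_+,S_-]=2S_3\,.
\end{equation}
For $\qop_\pm$ each site carries a representation generated by a vector
$\ket{\omega^\pm}$ with $S_\pm\ket{\omega^\pm}=0$ and
$S_3\ket{\omega^\pm}=\pm s\ket{\omega^\pm}$. It may be the finite-dimensional
representation of spin $s$, which contains both vectors, or an
infinite-dimensional one. We write $\ket{\Omega^\pm}=\ket{\omega^\pm}^{\otimes N}$.
The Lax operators and their monodromies are
\begin{equation}\label{rop}
 \ro_\pm(y)=e^{\oad S_\mp}\,\frac{\Gamma(y\mp S_3)}{\Gamma(y-s)}\,e^{-\oa S_\pm}\,,
 \qquad \mq_\pm(y)=\ro_\pm^{(1)}(y)\cdots\ro_\pm^{(N)}(y)\,,
\end{equation}
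where the superscript labels the site and all factors share the same oscillator.
Their matrix elements between weight vectors are polynomials in $y$, $\oa$ and
$\oad$. In the infinite-dimensional case, operator identities are understood as
identities between these matrix elements.

The Q-operators are defined by a normalized trace over the Fock space,
\begin{equation}\label{qop}
 \qop_\pm(y)=e^{\pm iy\phi}\tr_{\pm\phi}\mq_\pm(y)\,,\qquad
 \tr_\phi X=(1-e^{-2i\phi})\tr\big[e^{-2i\phi\oad\oa}X\big]\,.
\end{equation}
Throughout we abbreviate $\kappa=e^{2i\phi}$. On polynomials in the oscillators
$\tr_\phi$ converges for $|\kappa|>1$, and it is continued to all $\kappa\neq1$
by its values $\tr_\phi[\oad^k\oa^l]=\delta_{kl}\,k!\,(\kappa-1)^{-k}$.

We need two of its properties. The cyclicity of the trace and
$e^{-2i\phi\oad\oa}\,\oa=\kappa\,\oa\,e^{-2i\phi\oad\oa}$ give
\begin{equation}\label{cyc}
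 \tr_\phi[\oa X]=\kappa\tr_\phi[X\oa]\,.
\end{equation}
Moreover $\ro_+(y)\ket{\omega^+}=e^{\oad S_-}\ket{\omega^+}$, so that
$\mq_+(y)\ket{\Omega^+}$ equals $\ket{\Omega^+}$ plus terms with positive powers
of $\oad$ and no $\oa$. These terms are traceless, and hence
\begin{equation}\label{vac}
 \tr_\phi\big[\mq_+(y)\big]\ket{\Omega^+}=\ket{\Omega^+}\,.
\end{equation}

\section{Two Yang-Baxter relations}\label{sec:ybe}
The operators in \eqref{vectors} are entries of the usual monodromy
\begin{equation}\label{mon}
 \mon(x)=\lax^{(1)}(x)\cdots\lax^{(N)}(x)
 =\begin{pmatrix}\A(x)&\B(x)\\ \C(x)&\D(x)\end{pmatrix},\qquad
 \lax(x)=\begin{pmatrix}x+S_3&S_-\\ S_+&x-S_3\end{pmatrix}.
\end{equation}
From the form of $\lax$ one sees that $\A$ and $\D$ preserve
$\Stot=\sum_nS_3^{(n)}$, while $\B$ lowers and $\C$ raises it by one. On
$\ket{\Omega^+}$ the operators $\A(x)$, $\D(x)$ and $\C(x)$ act as $(x+s)^N$,
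$(x-s)^N$ and $0$, respectively.

The first Yang-Baxter relation is the familiar {\small RTT}-relation~\cite{Faddeev}
\begin{equation}\label{rtt}
 (x-w+\mathbf{P})\,\mon_1(x)\,\mon_2(w)=\mon_2(w)\,\mon_1(x)\,(x-w+\mathbf{P})\,,
\end{equation}
where $\mathbf{P}$ permutes two copies of the auxiliary space $\mathbb{C}^2$. As
$\mathbf{P}$ commutes with $G\otimes G$ for every numerical matrix $G$, the
relation survives multiplication of $\mon$ by numerical matrices from either side.

We use \eqref{rtt} only through the textbook Bethe ansatz~\cite{Faddeev}, see
Appendix~\ref{app:aba}. Take any solution of \eqref{rtt}, with entries again
called $\A,\B,\C,\D$, and a vector $\ket{\Omega}$ on which $\A(x)$ and $\D(x)$ act
as scalars $\lambda_1(x)$ and $\lambda_2(x)$. If $z_1,\ldots,z_m$ are pairwise
distinct and
\begin{equation}\label{genbae}
 \lambda_1(z_k)\prod_{j\neq k}(z_k-z_j-1)=\lambda_2(z_k)\prod_{j\neq k}(z_k-z_j+1)\,,
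 \qquad k=1,\ldots,m\,,
\end{equation}
then $\A(x)+\D(x)$ acts on $\B(z_1)\cdots\B(z_m)\ket{\Omega}$ as multiplication by
\begin{equation}\label{eigen}
 \Lambda(x)=\lambda_1(x)\prod_{j=1}^m\frac{x-z_j-1}{x-z_j}
 +\lambda_2(x)\prod_{j=1}^m\frac{x-z_j+1}{x-z_j}\,.
\end{equation}

The second Yang-Baxter relation is the one that $\ro_+$ was constructed to
satisfy~\cite{FLMS}. In the form used in~\cite{Frassek} it reads
\begin{equation}\label{ybe}
 \ro_+(y)\,\lax(x)\,L(x-y)=L(x-y)\,\lax(x)\,\ro_+(y)\,,\qquad
 L(z)=\begin{pmatrix}z+\oa\oad&-\oa\\ \oad&-1\end{pmatrix}.
\end{equation}
It is checked in Appendix~\ref{app:ybe}. Since $\ro_+^{(n)}$ commutes with
$\lax^{(n')}$ for $n\neq n'$, we can apply it site by site and obtain
\begin{equation}\label{ybemon}
 \mq_+(y)\,\mon(x)\,L(x-y)=L(x-y)\,\mon(x)\,\mq_+(y)\,.
\end{equation}

\section{A commutation relation under the trace}\label{sec:fcr}
Multiply \eqref{ybemon} by the row $(1,-\oa)$ from the left and take the second
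entry. As $(1,-\oa)L(z)=(z,0)$, the result is
\begin{equation}\label{fcr}
 \mq_+(y)\big[\B(x)+\oa\,\A(x)\big]-\oa\,\mq_+(y)\big[\D(x)+\oa\,\C(x)\big]
 =(y-x)\,\B(x)\,\mq_+(y)\,.
\end{equation}
This is also the starting point of~\cite{Frassek}, where the three terms containing
$\A$, $\C$ and $\D$ are commuted through the remaining B-operators. We keep the four
terms together instead, and define
\begin{equation}\label{bt}
 \B_t(x)=\B(x)+t\big[\A(x)-\kappa\,\D(x)\big]-\kappa\,t^2\,\C(x)\,.
\end{equation}
Let $X$ be a polynomial in $\oa$ whose coefficients are operators on the quantum
space. We multiply \eqref{fcr} by $X$ from the right and apply $\tr_\phi$. By
\eqref{cyc}, the oscillator standing to the left of $\mq_+$ can be moved to the far
right at the cost of a factor $\kappa$, and it commutes with $X$, $\C$ and $\D$.
Therefore
\begin{equation}\label{key}
 \tr_\phi\big[\mq_+(y)\,\B_{\oa}(x)\,X\big]
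 =(y-x)\,\B(x)\tr_\phi\big[\mq_+(y)\,X\big]\,,
\end{equation}
where $\B_{\oa}$ is \eqref{bt} with $t$ replaced by $\oa$.

\section{From Bethe vectors to Q-functions}\label{sec:proof}
In this section we write $z_j$ for $z_j^+$. Consider the deformed Bethe vector
\begin{equation}\label{psit}
 \ket{\psi(t)}=\B_t(z_1)\cdots\B_t(z_m)\ket{\Omega^+}\,.
\end{equation}
It is a polynomial in $t$ with constant term $\ket{\psi_m^+}$. Applying
\eqref{key} $m$ times and then \eqref{vac}, we find for arbitrary $z_j$ that
\begin{equation}\label{offshell}
 \tr_\phi\big[\mq_+(y)\ket{\psi(\oa)}\big]=\prod_{j=1}^m(y-z_j)\,\ket{\psi_m^+}\,.
\end{equation}
If $\ket{\psi(t)}$ does not depend on $t$, the left-hand side equals
$e^{-iy\phi}\qop_+(y)\ket{\psi_m^+}$, and \eqref{offshell} is the claim
\eqref{main}. We now show that this is the case when the Bethe equations hold.

The operator $\B_t$ is the upper right entry of
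\begin{equation}\label{mont}
 \begin{pmatrix}1&-t\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\0&\kappa\end{pmatrix}\mon(x)
 \begin{pmatrix}1&t\\0&1\end{pmatrix}
 =\begin{pmatrix}\A(x)-\kappa t\,\C(x)&\B_t(x)\\
 \kappa\,\C(x)&\kappa\,\D(x)+\kappa t\,\C(x)\end{pmatrix}.
\end{equation}
For every $t\in\mathbb{C}$ this matrix solves \eqref{rtt} and has trace
$\A(x)+\kappa\D(x)$. Its diagonal entries act on $\ket{\Omega^+}$ as
$\lambda_1(x)=(x+s)^N$ and $\lambda_2(x)=\kappa(x-s)^N$, and with these functions
\eqref{genbae} coincides with \eqref{bae}. As in the first proof of~\cite{BS}, the
ordinary Bethe ansatz thus gives
\begin{equation}\label{teig}
 \big[\A(x)+\kappa\,\D(x)\big]\ket{\psi(t)}=\Lambda(x)\ket{\psi(t)}\,.
\end{equation}
We expand both sides at large $x$. From \eqref{mon} and \eqref{eigen},
\begin{equation}\label{large}
\begin{aligned}
 \A(x)+\kappa\,\D(x)&=(1+\kappa)\,x^N+(1-\kappa)\,\Stot\,x^{N-1}+O(x^{N-2})\,,\\
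 \Lambda(x)&=(1+\kappa)\,x^N+(1-\kappa)(Ns-m)\,x^{N-1}+O(x^{N-2})\,.
\end{aligned}
\end{equation}
Because $\kappa\neq1$, it follows that
\begin{equation}\label{weight}
 \Stot\ket{\psi(t)}=(Ns-m)\ket{\psi(t)}\qquad\text{for all }t\,.
\end{equation}
On the other hand, the coefficients of $t^0$, $t^1$ and $t^2$ in \eqref{bt} change
$\Stot$ by $-1$, $0$ and $+1$. The coefficient of $t^n$ in $\ket{\psi(t)}$ therefore
has $\Stot=Ns-m+n$, and by \eqref{weight} it vanishes unless $n=0$. Hence
$\ket{\psi(t)}=\ket{\psi_m^+}$, which completes the proof of \eqref{main} for
$\qop_+$.

\section{The second Q}\label{sec:other}
The generators $S'_\pm=S_\mp$ and $S'_3=-S_3$ satisfy the same commutation
relations as $S_\pm$ and $S_3$, and with respect to them $\ket{\omega^-}$ is a
highest weight vector of weight $s$. We may therefore apply the result for $\qop_+$
to the primed generators, with twist angle $-\phi$. By \eqref{rop} and \eqref{qop},
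the Q-operator built from these data is $\qop_-$. The Lax matrix $\lax$ is replaced
by $\sigma_1\lax\,\sigma_1$, where the Pauli matrix $\sigma_1$ acts in the auxiliary
space, so the creation operator becomes $\C$. This yields \eqref{main} with the
lower signs.

\section{Conclusion}
We have obtained the action of the Q-operators on the Bethe vectors from one
commutation relation under the trace, \eqref{key}, and from the Bethe ansatz for the
transfer matrix. The recursion of~\cite{Frassek} and the action of $\C$ on Bethe
vectors that feeds into it are not needed. Neither are the operatorial Baxter
equation, the quantum Wronskian, or any information on the completeness of the Bethe
ansatz or the degeneracies of the spectrum. Off shell, \eqref{offshell} identifies the
unwanted terms of the Q-operator as the contributions of the positive powers of $t$
in $\ket{\psi(t)}$.

The argument uses that the R-matrix commutes with triangular transformations of the
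auxiliary space. It therefore does not apply as it stands to the trigonometric chain
of~\cite{Korff04}. It would be interesting to find the analogue of \eqref{mont} in
that case, and for the open chains of~\cite{FS}.

\section*{Appendices}
\appendix

\section{Check of the Yang-Baxter relation}\label{app:ybe}
We verify \eqref{ybe} by splitting off triangular factors, a standard device for such
relations, cf.~\cite{Derkachov,FLMS}. Set
\begin{equation}
 U(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
 \bar U(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad
 \Delta=\begin{pmatrix}x-y&0\\0&-1\end{pmatrix},
\end{equation}
as well as $E=e^{-\oa S_+}$, $\bar E=e^{\oad S_-}$ and
$\ro^0=\Gamma(y-S_3)/\Gamma(y-s)$. Then $L(x-y)=U(\oa)\,\Delta\,\bar U(-\oad)$ and
$\ro_+(y)=\bar E\,\ro^0E$. The $\mathfrak{sl}(2)$-invariance of $\lax=\lax(x)$ gives
\begin{equation}
 E\,\lax\,U(\oa)=U(\oa)\,\lax\,E\,,\qquad
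 \bar U(-\oad)\,\lax\,\bar E=\bar E\,\lax\,\bar U(-\oad)\,,
\end{equation}
and the oscillator algebra gives $E\,\oad=(\oad-S_+)E$ and
$\oa\,\bar E=\bar E\,(\oa+S_-)$. Moving $\bar E$ to the left and $E$ to the right, the
two sides of \eqref{ybe} become
\begin{equation}
\begin{aligned}
 \ro_+\,\lax\,L&=\bar E\,U(\oa)\,\big[\ro^0\,\lax\,\Delta\,\bar U(S_+)\big]\,\bar U(-\oad)\,E\,,\\
 L\,\lax\,\ro_+&=\bar E\,U(\oa)\,\big[U(S_-)\,\Delta\,\lax\,\ro^0\big]\,\bar U(-\oad)\,E\,.
\end{aligned}
\end{equation}
With $h=(x-y)(x+S_3)-S_-S_+$, the two square brackets are
\begin{equation}
 \ro^0\begin{pmatrix}h&-S_-\\ (S_3-y)S_+&S_3-x\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}h&S_-(S_3-y)\\ -S_+&S_3-x\end{pmatrix}\ro^0\,.
\end{equation}
The diagonal entries agree because they commute with $S_3$. The off-diagonal entries
agree because $\Gamma(u+1)=u\,\Gamma(u)$ implies $\ro^0S_-=S_-(y-S_3)\ro^0$ and
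$\ro^0(y-S_3)S_+=S_+\ro^0$.

\section{Bethe ansatz for the transfer matrix}\label{app:aba}
We recall the standard derivation of \eqref{eigen}. Let $g(x,w)=1/(x-w)$ and
$f(x,w)=1+g(x,w)$. Among the entries of \eqref{rtt} are $[\B(x),\B(w)]=0$ and
\begin{equation}\label{exch}
\begin{aligned}
 \A(x)\B(w)&=f(w,x)\,\B(w)\A(x)+g(x,w)\,\B(x)\A(w)\,,\\
 \D(x)\B(w)&=f(x,w)\,\B(w)\D(x)+g(w,x)\,\B(x)\D(w)\,.
\end{aligned}
\end{equation}
Write $\mathbb{B}=\prod_j\B(z_j)$ and $\mathbb{B}_k=\prod_{j\neq k}\B(z_j)$. For
pairwise distinct $x,z_1,\ldots,z_m$ we have
\begin{equation}\label{acta}
 \A(x)\,\mathbb{B}=\prod_jf(z_j,x)\,\mathbb{B}\,\A(x)
 +\sum_kg(x,z_k)\prod_{j\neq k}f(z_j,z_k)\,\B(x)\,\mathbb{B}_k\,\A(z_k)\,.
\end{equation}
This is trivial for $m=0$. To pass from $m$ to $m+1$, multiply by $\B(w)$ from the
right and use \eqref{exch}. The terms ending in $\A(x)$ and $\A(z_k)$ acquire the
required factors $f(w,x)$ and $f(w,z_k)$. The coefficient of
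$\B(x)\,\mathbb{B}\,\A(w)$ is
\begin{equation}
 g(x,w)\prod_jf(z_j,x)+\sum_kg(x,z_k)\,g(z_k,w)\prod_{j\neq k}f(z_j,z_k)
 =g(x,w)\prod_jf(z_j,w)\,,
\end{equation}
since the left-hand side is the partial fraction expansion in $w$ of the right-hand
side. This proves \eqref{acta}. The same formula holds for $\D$ with the two arguments
of every $f$ and $g$ interchanged. Adding the two formulas and acting on
$\ket{\Omega}$ gives $\Lambda(x)\,\mathbb{B}\ket{\Omega}$, plus the vectors
$\B(x)\,\mathbb{B}_k\ket{\Omega}$ with coefficients
\begin{equation}
 g(x,z_k)\Big[\lambda_1(z_k)\prod_{j\neq k}f(z_j,z_k)
 -\lambda_2(z_k)\prod_{j\neq k}f(z_k,z_j)\Big]\,.
\end{equation}
These vanish by \eqref{genbae}.

\end{document}
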